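\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Permutation presentations and coinvariants]
{Permutation presentations and coinvariants of modules over finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Katsura's theorem that all modules over a finite
group have permutation presentations exactly when the Sylow subgroups of the
group are cyclic. The main step is a splitting argument over a cyclic
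$p$-group, which exhibits a suitable module as a direct summand of the sum of
a free module and its coinvariants under the subgroup of order $p$.
This step needs neither cohomology nor finite generation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of a theorem of Katsura
\cite{K1} on permutation presentations, which was applied in \cite{K2} to
construct group actions on $C^*$-algebras.
The letter $\Gamma$ always stands for a finite group.
Groups act on the left, modules may have any cardinality, and $\otimes$ means
$\otimes_{\Z}$.

\begin{definition}
For a $\Gamma$-set $X$, we write $\Z[X]$ for the $\Z\Gamma$-module with
$\Z$-basis $\{[x]\}_{x\in X}$ and action $\gamma[x]=[\gamma x]$.
Modules isomorphic to some $\Z[X]$ are {\em permutation modules}, and their
direct summands are {\em permutation projective}.
\end{definition}

\begin{definition}
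A $\Z\Gamma$-module $M$ has a {\em permutation presentation} if, for some
permutation module $F$, there is an exact sequence of $\Z\Gamma$-modules
\[
0\longrightarrow F\longrightarrow F\longrightarrow M\longrightarrow 0.
\]
\end{definition}

Our goal is the following result.

\begin{theorem}[{\cite[Theorem 1.4]{K1}}]\label{Thm:Main}
All $\Z\Gamma$-modules have permutation presentations if and only if all
Sylow subgroups of $\Gamma$ are cyclic.
\end{theorem}

The theorem goes back to work of Endo and Miyata \cite{EM} and of Arnold
\cite{A} on finitely generated modules.
Call a $\Z\Gamma$-module $L$ {\em coflasque} if it is free as a $\Z$-module
and $H^1(\Gamma',L)=0$ for each subgroup $\Gamma'$.
By \cite[Theorem 1.5]{EM}, finitely generated coflasque modules are
permutation projective when the Sylow subgroups are cyclic.
The proof uses the projectivity of torsion-free modules over a ring of
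cyclotomic integers, which fails without finite generation.
Katsura therefore took a different route for cyclic $p$-groups
\cite[Sections 4 and 5]{K1}. He moves a coflasque module through a chain of
auxiliary classes, using a cohomological criterion for projectivity, several
cohomology computations, and a choice of bases modulo $p$ at each stage.
His is the only earlier proof of Theorem~\ref{Thm:Main} that we know.

We work with the following condition in place of coflasqueness.

\begin{definition}
A $\Z\Gamma$-module $L$ has {\em free coinvariants} if the abelian group
$L/(1-\gamma)L$ is free for every $\gamma\in\Gamma$.
\end{definition}

Taking $\gamma=1$ shows that such an $L$ is itself free as a $\Z$-module.
The condition is clearly preserved by restriction to subgroups.
Theorem~\ref{Thm:Main} will be deduced from the next statement.

\begin{theorem}\label{Thm:Tec}
Over a cyclic $p$-group, a module with free coinvariants is permutation
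projective.
\end{theorem}

Its proof rests on one observation (Proposition~\ref{Prop:key}):
if $\tau$ has order $p$, then $L$ is a direct summand of
\[
(\text{a free module})\ \oplus\ L/(1-\tau)L .
\]
The second term is a module with free coinvariants over a smaller group, so
induction applies.

The closest earlier argument is that of Endo and Miyata, for which we follow
the account of Beneish and Kang \cite[Section 4]{BK}.
From it we take the induction on the order of the group, the submodule
$(1-\tau)L$, which appears there as the kernel of $1+\tau+\dots+\tau^{p-1}$,
and the use of a Dedekind domain.
That argument goes on to check by cohomology that the quotient is flasque,
adds classes in the monoid of flasque lattices, and finally splits a flasque
resolution. The observation above replaces these three steps, so it shortens
the finitely generated case too.
Finite generation becomes unnecessary because $(1-\tau)L$ embeds in a free
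module over the Dedekind domain, and is thus projective by a classical lemma
of Kaplansky \cite{Kap}. We do not claim this projectivity as new; compare
\cite{BCK}, where modules of infinite rank over groups of prime order are
described.
A condition on coinvariants like ours is used by Torrecillas and Weigel
\cite[Theorem A]{TW} for finitely generated lattices over a discrete
valuation ring.

In Section~\ref{Sec:Obs} we recall the proof of the easy ``only if'' part of
Theorem~\ref{Thm:Main}; apart from this, the proof of the theorem involves no
cohomology.
Section~\ref{Sec:Red} reduces the ``if'' part to Theorem~\ref{Thm:Tec}.
Section~\ref{Sec:Free} contains two standard lemmas on free modules, and
Section~\ref{Sec:Cyc} proves Theorem~\ref{Thm:Tec}.
Borrowed arguments are credited where they occur and are given in full.
We quote only elementary group cohomology, the freeness of subgroups of free
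abelian groups, and the fact that rings of cyclotomic integers are Dedekind
domains.

\section{The obstruction given by the augmentation ideal}\label{Sec:Obs}

Let $I$ be the kernel of the augmentation $\Z\Gamma\to\Z$.
The following argument is that of \cite[Section 2]{K1}, which was modelled on
\cite[Theorem 1.5]{EM}. See \cite[Chapter III]{Br} for the cohomology used.

\begin{proposition}\label{Prop:obs}
The Sylow subgroups of $\Gamma$ are cyclic whenever $I$ has a permutation
presentation.
\end{proposition}

\begin{proof}
Let $e$ be the least common multiple of the orders of the elements of
$\Gamma$. For a subgroup $\Gamma'$, Shapiro's lemma gives
$H^i(\Gamma,\Z[\Gamma/\Gamma'])\cong H^i(\Gamma',\Z)$, which is $0$ for $i=1$
and $\Hom(\Gamma',\Q/\Z)$ for $i=2$.
Cohomology of a finite group preserves direct sums, so
$H^1(\Gamma,F)=0$ and $eH^2(\Gamma,F)=0$ for each permutation module $F$.

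Now the sequence $0\to I\to\Z\Gamma\to\Z\to0$ gives
$H^1(\Gamma,I)\cong\Z/|\Gamma|\Z$, and a presentation $0\to F\to F\to I\to0$
embeds this group in $H^2(\Gamma,F)$. Hence $|\Gamma|$ divides $e$.
So for each prime $p$, some element has order divisible by the order of a
Sylow $p$-subgroup, and a power of this element generates a Sylow
$p$-subgroup.
\end{proof}

\section{Free coinvariants and permutation projective modules}\label{Sec:Red}

Let $M$ be a $\Z\Gamma$-module. As in \cite{K1}, we regard $M$ as a
$\Gamma$-set and consider the exact sequence
\[
0\longrightarrow N_M\longrightarrow \Z[M]
\overset{\pi}{\longrightarrow} M\longrightarrow 0,
\qquad \pi([m])=m.
\]

\begin{lemma}\label{Lem:kernel}
The module $N_M$ has free coinvariants.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$, and suppose that $(1-\gamma)f\in N_M$ with
$f\in\Z[M]$. Then $\gamma$ fixes $m=\pi(f)$, so
\[
(1-\gamma)f=(1-\gamma)(f-[m])\in(1-\gamma)N_M .
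\]
Thus $N_M/(1-\gamma)N_M$ embeds in $\Z[M]/(1-\gamma)\Z[M]$.
The latter is the free abelian group on the orbits of $\gamma$ in $M$, so the
former is free as well.
\end{proof}

The next lemma is the usual transfer argument (cf.\ \cite[Lemma 1.4]{EM}).

\begin{lemma}\label{Lem:Sylow}
If the restrictions of a $\Z\Gamma$-module $L$ to the Sylow subgroups are
permutation projective, then so is $L$.
\end{lemma}

\begin{proof}
The trivial group being its own Sylow subgroup, we may assume $\Gamma\neq1$.
For each prime $p$ dividing $|\Gamma|$, choose a Sylow $p$-subgroup
$\Gamma_p$ and put $L_p=\Z\Gamma\otimes_{\Z\Gamma_p}L$.
Induction preserves permutation modules and direct summands, so $L_p$ is
permutation projective.
The $\Z\Gamma$-maps
\[
L\to L_p,\quad
x\mapsto\sum_{\gamma\Gamma_p\in\Gamma/\Gamma_p}\gamma\otimes\gamma^{-1}x,
\qquad\text{and}\qquad
L_p\to L,\quad \gamma\otimes x\mapsto\gamma x,
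\]
compose to multiplication by $[\Gamma:\Gamma_p]$.
These indices have greatest common divisor $1$.
Hence $\id_L$ factors through $\bigoplus_pL_p$, and $L$ is a direct summand
of this sum.
\end{proof}

To make the two terms of the presentation equal, we use the Eilenberg swindle
as in \cite[Lemma 3.2]{K1}.

\begin{lemma}\label{Lem:swindle}
If $N_M$ is permutation projective, then $M$ has a permutation presentation.
\end{lemma}

\begin{proof}
Choose $N'$ such that $N_M\oplus N'$ is a permutation module, and let $F$ be
the direct sum of countably infinitely many copies of
$N_M\oplus N'\oplus\Z[M]$.
Then $F$ is a permutation module, and the first two terms of the exact
sequence
\[
0\longrightarrow N_M\oplus F\longrightarrow\Z[M]\oplus F
\longrightarrow M\longrightarrow0
\]
are both isomorphic to $F$.
\end{proof}

By these three lemmas, the ``if'' part of Theorem~\ref{Thm:Main} is a
consequence of Theorem~\ref{Thm:Tec}.

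\section{Free modules over Dedekind domains and group rings}\label{Sec:Free}

Both lemmas of this section are well known. The first is due to Kaplansky
\cite{Kap}.

\begin{lemma}\label{Lem:Kap}
Over a Dedekind domain $R$, any submodule $W$ of a free module is projective.
\end{lemma}

\begin{proof}
Well-order a basis of the free module, and let $W_{\leq i}$ and $W_{<i}$
consist of the elements of $W$ supported on the indices $\leq i$ and $<i$.
The $i$-th coordinate maps $W_{\leq i}$ onto an ideal of $R$, with kernel
$W_{<i}$. Ideals of $R$ are projective, so $W_{\leq i}=W_{<i}\oplus P_i$ with
$P_i$ projective.
The $P_i$ generate $W$, by induction on the largest index in the support of
an element. Their sum is direct, because that index is $i$ for every nonzero
element of $P_i$.
\end{proof}

For a $\Z\Gamma$-module $L$, let $\Gamma$ act on $\Z\Gamma\otimes L$ through
the first factor only. This module is free over $\Z\Gamma$ when $L$ is free
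over $\Z$.

\begin{lemma}\label{Lem:ext}
Let $L$ be a $\Z\Gamma$-module and $Q=\Z\Gamma\otimes L$.
\begin{enumerate}
\item There is an injective $\Z\Gamma$-map $L\to Q$.
\item If $L'\subset L$ is a submodule and $L/L'$ is free as a $\Z$-module,
then every $\Z\Gamma$-map $h\colon L'\to Q$ extends to a $\Z\Gamma$-map
$L\to Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each additive map $\lambda\colon L\to L$ gives a $\Z\Gamma$-map
\[
\tilde\lambda\colon L\to Q,\qquad
\tilde\lambda(x)=\sum_{\gamma\in\Gamma}\gamma\otimes\lambda(\gamma^{-1}x).
\]
For (1), take $\lambda=\id_L$.
For (2), write $h(x)=\sum_\gamma\gamma\otimes h_\gamma(x)$.
Equivariance of $h$ gives $h_\gamma(x)=h_1(\gamma^{-1}x)$.
As $L'$ is a direct summand of the abelian group $L$, the map
$h_1\colon L'\to L$ extends to an additive map $\lambda\colon L\to L$.
Then $\tilde\lambda$ extends $h$.
\end{proof}

\section{Modules with free coinvariants over cyclic $p$-groups}\label{Sec:Cyc}

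Let $\Gamma$ be cyclic of order $q>1$, a power of the prime $p$, with
generator $\sigma$. Put
\[
\tau=\sigma^{q/p},\qquad t=1-\tau,\qquad
R=\Z\Gamma/(1+\tau+\dots+\tau^{p-1}).
\]
In $\Z[x]$ we have $1-x^q=(1-x^{q/p})\Phi(x)$, where
$\Phi(x)=\sum_{j=0}^{p-1}x^{jq/p}$ is the $q$-th cyclotomic polynomial.
Hence $R\cong\Z[x]/(\Phi)$ is the ring of integers of the $q$-th cyclotomic
field \cite[Theorem 2.6]{W}, and so is a Dedekind domain.
The same factorization shows that $tL$ is an $R$-module for every
$\Z\Gamma$-module $L$, and that $t\Z\Gamma\cong R$.

\begin{proposition}\label{Prop:key}
Let $L$ be a $\Z\Gamma$-module such that $L$ and $L/tL$ are free as
$\Z$-modules. Then $L$ is isomorphic to a direct summand of $Q\oplus L/tL$,
where $Q$ is the free module $\Z\Gamma\otimes L$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:ext}~(1), $tL$ embeds in the free $R$-module $tQ$.
It is therefore projective over $R$ by Lemma~\ref{Lem:Kap}.
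The surjection $\mu\colon Q\to L$ given by $\mu(\gamma\otimes x)=\gamma x$
maps $tQ$ onto $tL$, so there is a $\Z\Gamma$-map $h\colon tL\to tQ$ with
$\mu h=\id_{tL}$.
By Lemma~\ref{Lem:ext}~(2), we can extend $h$ to a $\Z\Gamma$-map
$h\colon L\to Q$.
Now $\id_L-\mu h$ vanishes on $tL$, so it factors through $L/tL$.
Thus
\[
\id_L=\mu h+(\id_L-\mu h)
\]
factors through $Q\oplus L/tL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Tec}]
We use induction on the order of the group.
Over the trivial group, a module with free coinvariants is free.
Let $\Gamma$ be as above, let $L$ have free coinvariants, and put
$\bar L=L/tL$, which is free as a $\Z$-module.
If $\gamma\neq1$, then $\tau$ is a power of $\gamma$. So
$tL\subset(1-\gamma)L$, and
\[
\bar L/(1-\gamma)\bar L\cong L/(1-\gamma)L .
\]
Hence $\bar L$ has free coinvariants over $\Gamma/\langle\tau\rangle$.
By induction it is permutation projective over this group, and thus over
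$\Gamma$.
Proposition~\ref{Prop:key} now shows that $L$ is permutation projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The ``only if'' part is Proposition~\ref{Prop:obs}.
Conversely, let $\Gamma$ be any finite group with cyclic Sylow subgroups, and
let $M$ be a $\Z\Gamma$-module.
By Lemma~\ref{Lem:kernel} and Theorem~\ref{Thm:Tec}, $N_M$ is permutation
projective over each Sylow subgroup.
It is then permutation projective over $\Gamma$ by Lemma~\ref{Lem:Sylow}, and
$M$ has a permutation presentation by Lemma~\ref{Lem:swindle}.
\end{proof}

We also recover \cite[Theorem 1.6]{K1}, which is the case of a cyclic
$p$-group in the following statement.

\begin{corollary}
If the Sylow subgroups of a finite group $\Gamma$ are cyclic, then coflasque
$\Z\Gamma$-modules are permutation projective.
\end{corollary}

\begin{proof}
Let $L$ be coflasque, let $\gamma\in\Gamma$, and let $s$ be the sum of the
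elements of $\langle\gamma\rangle$.
The vanishing of $H^1(\langle\gamma\rangle,L)$ says that the kernel of $s$ on
$L$ is $(1-\gamma)L$.
So $L/(1-\gamma)L\cong sL\subset L$ is free as a $\Z$-module, and
Theorem~\ref{Thm:Tec} and Lemma~\ref{Lem:Sylow} apply.
\end{proof}

\begin{remark}
Unwinding the induction shows that a module $L$ with free coinvariants over a
cyclic $p$-group $\Gamma$ is a direct summand of the permutation module
\[
\bigoplus_{\langle\gamma\rangle\subset\Gamma}
\Z[\Gamma/\langle\gamma\rangle]\otimes\bigl(L/(1-\gamma)L\bigr),
\]
where the sum runs over the subgroups of $\Gamma$ and the action is on the
first factors. This module is countable when $L$ is, and the constructions of
Section~\ref{Sec:Red} also preserve countability.
So for a countable module $M$, the proof of Theorem~\ref{Thm:Main} produces a
presentation with $F$ countable.
\end{remark}

\begin{thebibliography}{BCK}

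\bibitem[A]{A}
J.~E. Arnold, Jr.,
{\em Homological algebra based on permutation modules},
J. Algebra {\bf 70} (1981), 250--260.

\bibitem[BK]{BK}
E.~Beneish and M.~Kang,
{\em Invertible lattices},
arXiv:1408.4223.

\bibitem[Br]{Br}
K.~S. Brown,
{\em Cohomology of groups},
Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[BCK]{BCK}
M.~C.~R. Butler, J.~M. Campbell and L.~G. Kov\'acs,
{\em On infinite rank integral representations of groups and orders of finite
lattice type},
Arch. Math. (Basel) {\bf 83} (2004), 297--308.

\bibitem[EM]{EM}
S.~Endo and T.~Miyata,
{\em On a classification of the function fields of algebraic tori},
Nagoya Math. J. {\bf 56} (1975), 85--104.

\bibitem[Kap]{Kap}
I.~Kaplansky,
{\em Modules over Dedekind rings and valuation rings},
Trans. Amer. Math. Soc. {\bf 72} (1952), 327--340.

\bibitem[K1]{K1}
T.~Katsura,
{\em Permutation presentations of modules over finite groups},
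arXiv:math/0608091.

\bibitem[K2]{K2}
T.~Katsura,
{\em A construction of actions on Kirchberg algebras which induce given
actions on their $K$-groups},
J. Reine Angew. Math. {\bf 617} (2008), 27--65.

\bibitem[TW]{TW}
B.~Torrecillas and Th.~Weigel,
{\em Lattices and cohomological Mackey functors for finite cyclic
$p$-groups},
arXiv:1209.1932.

\bibitem[W]{W}
L.~C. Washington,
{\em Introduction to cyclotomic fields}, second edition,
Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
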